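# A Sharp Threshold for (Positive) Almost-Sure Termination of Probabilistic String Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almost-sure termination (AST) of a probabilistic rewrite system can be disproved by finding a term that reproduces itself more than once on average, which embeds a biased random walk. We determine exactly how far this criterion reaches on strings. Take any probabilistic string rewrite system and let each step fail with probability $\eta$, leaving a letter that no rule can consume. We show that there is a computable threshold $\eta_c$. Below it the system is not AST, and the criterion always proves this. At a positive threshold the system is AST but not positively AST (PAST). Above it the expected derivation length is linear. So for systems with failures, one algorithm decides AST and PAST outside a null set of probabilities. The exception is unavoidable: both properties are undecidable for a single rule with the left-hand side $\mathsf{abc}$.

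## 1 Introduction

A probabilistic program is *almost-surely terminating* (AST) if it stops with probability 1, however its non-determinism is resolved. It is *positively* AST (PAST) if, in addition, its expected number of steps is always finite. For random walks both notions are well understood: according to its drift, a non-constant walk is not AST, AST but not PAST, or PAST.

Kassing, Nagel, Schlecht, and Giesl [17] used this classification to disprove AST and PAST of probabilistic term rewrite systems (PTRSs) [5, 8]. Their main criterion rewrites a term $t$ and counts the copies of $t$ in the results. Their work raises two questions. For which systems does such a criterion succeed? And, as they ask in their conclusion, for which classes are AST and PAST decidable?

We address both questions for probabilistic *string* rewrite systems (PSRSs), i.e., PTRSs with unary symbols. This model is Turing complete and covers several running examples of [17]. We allow arbitrary rules, overlaps, and rewrite strategies.

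**Contribution.** Let $\mathcal P_\eta$ be the system $\mathcal P$ in which every step fails with probability $\eta$. Our main result is that the classification of random walks extends to $\mathcal P_\eta$ for *every* PSRS $\mathcal P$, with a computable threshold in place of zero drift (Thm. 4). For systems whose rules can all fail, we prove the following.

- The criterion of [17] is complete for disproving AST (Thm. 8). Hence it succeeds on an arbitrary PSRS iff that system's non-termination survives some positive failure rate (Cor. 9).
- Termination probabilities can be computed to any precision (Thm. 10).
- PAST always has a finite certificate and implies linear expected derivation length (Thm. 13). AST and PAST can be decided outside a null set of probabilities (Cor. 15).
- AST is $\Pi^0_1$-complete and PAST is $\Sigma^0_1$-complete, already for one rule $\mathsf{abc}\to\mu$ (Thm. 16).

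**Related Work.** For general programs, AST is $\Pi^0_2$-complete [15], and PAST with non-determinism is $\Pi^1_1$-complete [19]. Decision procedures exist for probabilistic pushdown automata [12], single-exit recursive Markov decision processes [13], and restricted higher-order recursion schemes [10]. With non-determinism and several exits, termination problems become undecidable [13]. These procedures restrict the shape of the rules, whereas we only assume that steps can fail.

Faults are known to simplify verification, e.g., for probabilistic lossy channel systems [1, 2, 6] and noisy dynamical systems [9]. The results on channel systems exploit a finite set of configurations that is visited again and again. Our systems need not have such a set, since words can keep growing despite failures.

Random string rewriting was studied as a stochastic process by Malyshev [20]. Our plan of proof comes from percolation theory. There, finite-size criteria yield extinction at criticality [7] and sharpness of the phase transition [11], and the "ghost field" of [3] plays the role of our discount factor. These theorems do not apply here, as there is no fixed underlying graph and the steps are chosen by an adversary.

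Termination of non-probabilistic string rewriting is undecidable for three rules [21]. For one rule, decidability and the question whether non-termination implies a loop are long-standing problems [18, 22]. Thm. 16 settles the probabilistic version of the first question. It uses an unbounded number of outcomes, so it does not settle the classical one.

**Structure.** Sect. 2 fixes notation. Sect. 3 introduces failures and states the threshold theorem. Sect. 4 treats the region below the threshold, Sect. 5 the region above it, and Sect. 6 the threshold itself. We conclude in Sect. 7. All proofs are given in App. A.

## 2 Preliminaries

### 2.1 Probabilistic String Rewriting

Let $\Sigma$ be a finite alphabet with a distinguished letter $\#$. We write $\varepsilon$ for the empty word and $\Sigma^{\le n}$ for the words of length at most $n$. A *PSRS* is a finite set of rules
$$\ell\to\{p_1:r_1,\dots,p_n:r_n\},$$
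where $\ell$ is a non-empty word without $\#$, the *outcomes* $r_i$ are arbitrary words, and the $p_i>0$ sum to 1. In algorithmic statements, all probabilities are rational. Such a rule induces the *steps* $u\ell v\to\{p_1:ur_1v,\dots,p_n:ur_nv\}$, and this occurrence of $\ell$ is the *redex*. A word without redexes is a *normal form*. Reading the word $\mathsf{fg}$ as the term $\mathsf f(\mathsf g(x))$ turns a PSRS into a PTRS.

In a *rewrite sequence tree* (RST), each node $v$ carries a word $t_v$ and the probability $p_v$ of reaching it. The children of an inner node are the results of one step. A *strategy* is an RST whose leaves are all normal forms, so its choices may depend on the whole history. It defines a random *run* $W_0,W_1,\dots$ with $T\in\mathbb N\cup\{\infty\}$ steps, where we let $W_n=W_T$ for $n>T$.

A PSRS is *AST* if $\mathbb P(T<\infty)=1$ for all start words and strategies, and *PAST* if $\mathbb E(T)<\infty$ for all of them. It is *critical* if it is AST but not PAST. It has *linear expected derivation length* if there is a constant $c$ with $\mathbb E(T)\le c\,|W_0|$ for all start words and strategies.

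### 2.2 Disproving AST via Occurrences

For $t\neq\varepsilon$, let $\operatorname{maxNO}(t,w)$ be the maximal number of pairwise disjoint occurrences of the factor $t$ in $w$. The *$t$-value* of a finite RST $\mathfrak T$ is
$$\sum_{v\in\operatorname{Leaf}(\mathfrak T)}p_v\cdot\operatorname{maxNO}(t,t_v).$$
A *witness* is a finite RST with root $t$ whose $t$-value exceeds 1. For strings, the theorem "Embedding Random Walks via Occurrences (1)" of [17] gives the following.

**Theorem 1 (Soundness of Witnesses [17]).** *If a PSRS has a witness with root $t$, then some strategy starting in $t$ has $\mathbb P(T<\infty)<1$.*

## 3 Rewriting with Failures

No rule consumes $\#$, so the parts on its two sides never interact. We say that a step *fails* if its outcome is $\#$.

**Definition 2 (Failures).** Let $0<\eta\le1$. A PSRS is *$\eta$-fallible* if each rule has the outcome $\#$ with probability at least $\eta$, and *fallible* if this holds for some $\eta$. For any PSRS $\mathcal P$, the system $\mathcal P_\eta$ results from multiplying all probabilities by $1-\eta$ and adding $(\eta:\#)$ to every rule. Outcomes of probability 0 are dropped.

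*Example 3.* For $\mathcal P=\{\mathsf g\to\{1:\mathsf{gg}\}\}$, the number of $\mathsf g$'s in $\mathcal P_\eta$ is a random walk with drift $1-2\eta$. So the behavior changes at $\eta=1/2$.

The system $\mathcal P'=\{\mathsf{fg}\to\{\frac13:\mathsf f,\ \frac23:\mathsf{fgg}\}\}$ from [17] is not AST either. However, each failure removes an $\mathsf f$ and no step adds one. Thus $\mathcal P'_\eta$ is PAST for all $\eta>0$.

In general there is no symbol to count, and redexes can depend on arbitrarily long computations. Nevertheless, the same picture always holds.

**Theorem 4 (Threshold Theorem).** *For every PSRS $\mathcal P$ there is a number $\eta_c\in[0,1)$ such that for all $\eta\in(0,1]$:*

1. *If $\eta<\eta_c$, then $\mathcal P_\eta$ is not AST and has a witness.*
2. *If $\eta=\eta_c$, then $\mathcal P_\eta$ is AST but not PAST.*
3. *If $\eta>\eta_c$, then $\mathcal P_\eta$ is PAST with linear expected derivation length.*

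*Given $\mathcal P$, one can compute $\eta_c$ to any precision.*

The proof rests on the fact that short words control all others. For an $\eta$-fallible PSRS, let $k\ge1$ bound the lengths of all left-hand sides and outcomes. Let $D\ge1$ be minimal with $(1-\eta)^D\le\frac14$, and put
$$L=2Dk,\qquad C=2\,|\Sigma^{\le Dk}|^2 .$$
Thus $L\in\mathcal O(k/\eta)$. For a *discount* $0<\lambda\le1$, define
$$q_\lambda(w)=\inf\mathbb E(\lambda^T\cdot 1_{T<\infty}),\qquad s_\lambda(w)=1-q_\lambda(w),\qquad S_\lambda=\max_{|w|\le L}s_\lambda(w),$$
where the infimum ranges over all strategies starting in $w$. So $q_1(w)$ is the minimal *termination probability* of $w$.

**Lemma 5 (Termination Values).** *For an $\eta$-fallible PSRS and $q=q_\lambda$:*

- **(a)** *$q(w)=1$ for normal forms. Otherwise $q(w)=\lambda\min\sum_ip_iq(w_i)$, where the minimum ranges over all steps $w\to\{p_i:w_i\}_i$. Moreover, $q_\lambda(w)\to q_1(w)$ as $\lambda\uparrow1$, and always taking a minimizing step for $q_1$ attains $q_1(w)$.*
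- **(b)** *$q(uv)\le q(u)q(v)=q(u\#v)$. In particular, $q(w)\le q(w')$ for every factor $w'$ of $w$.*
- **(c)** *$q(uv)\ge\lambda\eta\,q(u)q(v)$ and $q(w)\ge(\lambda\eta)^{|w|}$.*

The key lemma bounds the interaction of two words of any length in terms of the finitely many words of length at most $L$.

**Lemma 6 (Locality).** *For an $\eta$-fallible PSRS, $0<\lambda<1$, and all words $u,v$,*
$$q_\lambda(uv)\ge(1-CS_\lambda)\,q_\lambda(u)\,q_\lambda(v).$$
*In particular, $s_\lambda(uv)\le s_\lambda(u)+s_\lambda(v)+CS_\lambda$.*

Intuitively, the interaction starts at the gap between $u$ and $v$ and affects an interval. Each step that extends this interval may fail, which closes that end for good. So the interval rarely absorbs more than $L$ letters. When it does, we pay for a new interaction, and this cost can be absorbed into the quantity being estimated.

## 4 Completeness of Random Walks for Disproving AST

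A word $w$ is *live* if $q_1(w)<1$. Without failures, an infinite run can depend on ever longer pieces of data. Failures make this impossible.

**Lemma 7 (Short Live Factors).** *In an $\eta$-fallible PSRS, under every strategy, almost every run terminates or reaches a word with a live factor in $(\Sigma\setminus\{\#\})^{\le L}$.*

There are only finitely many such factors, and we show that one of them reproduces itself. This gives the converse of Thm. 1.

**Theorem 8 (Completeness of Witnesses).** *An $\eta$-fallible PSRS is not AST iff it has a witness. The root of the witness can be chosen in $(\Sigma\setminus\{\#\})^{\le L}$.*

We can now describe the power of the criterion on all PSRSs, fallible or not.

**Corollary 9 (Power of Witnesses).** *A PSRS $\mathcal P$ has a witness iff $\mathcal P_\eta$ is not AST for some $\eta>0$, i.e., iff $\eta_c>0$.*

This explains why [17] needs a second technique, based on pattern terms, for the system $\mathcal P'$ of Ex. 3. Witnesses also yield upper bounds on termination probabilities, and these bounds converge.

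**Theorem 10 (Computing Termination Probabilities).** *Given a fallible PSRS and a word $w$, one can compute $q_1(w)$ to any precision.*

*Example 11 (Thm. 8 Fails for General Terms).* Consider the following PTRS, where $\bot$ represents failure.
$$\begin{aligned}
\mathsf f(\mathsf s(x),y)&\to\{\tfrac14:\bot,\ \tfrac34:\mathsf c(\mathsf f(x,\mathsf s(y)),\mathsf f(x,\mathsf s(y)))\}\\
\mathsf f(\mathsf 0,y)&\to\{\tfrac14:\bot,\ \tfrac34:\mathsf c(\mathsf f(\mathsf s(y),\mathsf 0),\mathsf f(\mathsf s(y),\mathsf 0))\}
\end{aligned}$$
Starting from $\mathsf f(\mathsf 0,\mathsf 0)$, each redex creates $3/2$ redexes on average, so the system is not AST.

A loop in its non-probabilistic variant would give a periodic infinite chain of the dependency pairs $\mathsf F(\mathsf s(x),y)\to\mathsf F(x,\mathsf s(y))$ and $\mathsf F(\mathsf 0,y)\to\mathsf F(\mathsf s(y),\mathsf 0)$, see [14]. But every infinite chain uses the second pair infinitely often, and the gaps between these uses grow by one each time. So there is no loop, and hence no witness. Here, a single step copies an unbounded amount of data, which string rules cannot do.

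## 5 Proving PAST via Ranking Tables

A ranking function that decreases by 1 in expectation proves PAST [5, 8], but it must be defined on infinitely many words. By Lemma 6, we may instead cut long words in half, provided that the resulting error is small.

**Definition 12 (Ranking Table).** Consider an $\eta$-fallible PSRS, an even number $M\ge2L$, and a function $g:\Sigma^{\le M}\to\mathbb R_{\ge0}$. For $M<|w|\le M+k$, put $g(w)=g(w')+g(w'')$, where $w=w'w''$ and $|w'|=\lfloor|w|/2\rfloor$. Then $g$ is a *ranking table* if

- **(T1)** $g(w)\ge1+\sum_ip_ig(w_i)$ for every step $w\to\{p_i:w_i\}_i$ with $|w|\le M$, and
- **(T2)** $g(w)\le M/(4kC)$ whenever $|w|\le L$.

For fixed $M$, the existence of a ranking table is a linear programming problem.

**Theorem 13 (Completeness of Ranking Tables).** *For an $\eta$-fallible PSRS, the following are equivalent: (i) it is PAST, (ii) it has a ranking table, (iii) it has linear expected derivation length.*

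It remains to exclude a whole interval of failure rates with AST but not PAST. We show that $-\ln q_\lambda$, for $\lambda$ close to 1, becomes a ranking function after any increase of the failure rate.

**Theorem 14 (Sharpness).** *If a fallible PSRS $\mathcal P$ is AST, then $\mathcal P_\theta$ is PAST for every $\theta\in(0,1]$.*

Witnesses and ranking tables are finite objects, so both are stable under small changes of the probabilities. Together with Thm. 14, this implies Thm. 4. Searching for both in parallel gives the following algorithm.

**Corollary 15 (Deciding AST and PAST Generically).** *There is an algorithm that halts on exactly the non-critical fallible PSRSs. It returns a witness if the system is not AST and a ranking table if it is PAST. If the left-hand sides and outcomes are fixed and every rule has the outcome $\#$, then the probabilities yielding a critical system form a Lebesgue null set.*

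## 6 Undecidability for a Single Rule

For a single rule whose left-hand side is one letter, the occurrences of this letter form a random walk, so AST and PAST are decidable. With three letters this breaks down, even though $\mathsf{abc}$ does not overlap itself.

**Theorem 16 (Undecidability for One Rule).** *For fallible PSRSs, AST is $\Pi^0_1$-complete and PAST is $\Sigma^0_1$-complete. Both hardness results hold for systems over $\{\mathsf a,\mathsf b,\mathsf c,\#\}$ that consist of a single rule with left-hand side $\mathsf{abc}$.*

The factorizations $\mathsf a\cdot\mathsf{bc}$ and $\mathsf{ab}\cdot\mathsf c$ let the rule compare the top bits of two stacks. The rule cannot read these bits, so it guesses the next transition of a machine, and wrong guesses die out quickly. We store the data under random masks, which makes the expected cost of wrong guesses independent of the data. We can then tune the rule to be exactly critical if the machine runs forever.

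Consequently, there is no computable bound on the size of the smallest witness or ranking table. Moreover, no sound method based on finite, checkable certificates disproves PAST for all fallible PSRSs that are not PAST.

## 7 Conclusion

Once its steps can fail, every probabilistic string rewrite system obeys the classification of random walks. Counting occurrences is complete for disproving AST, ranking tables are complete for proving PAST, and the critical systems between them are rare but cannot be recognized.

We have not implemented these procedures. Ranking tables are very large with our constants, whereas the bound $L$ on the root of a witness is moderate and could guide existing tools. We leave open whether AST is decidable for one rule with a two-letter left-hand side, and for which classes of PTRSs beyond strings Thm. 4 holds.

## References

1. P. A. Abdulla, N. Ben Henda, R. Mayr. Decisive Markov chains. *LMCS* 3(4), 2007.
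2. P. A. Abdulla, A. Rabinovich. Verification of probabilistic systems with faulty communication. *FoSSaCS*, 2003.
3. M. Aizenman, D. J. Barsky. Sharpness of the phase transition in percolation models. *Commun. Math. Phys.* 108, 1987.
4. K. B. Athreya, P. E. Ney. *Branching Processes*. Springer, 1972.
5. M. Avanzini, U. Dal Lago, A. Yamada. On probabilistic term rewriting. *Sci. Comput. Program.* 185, 2020.
6. N. Bertrand, Ph. Schnoebelen. Verifying nondeterministic channel systems with probabilistic message losses. *AVIS*, 2004.
7. C. Bezuidenhout, G. Grimmett. The critical contact process dies out. *Ann. Probab.* 18, 1990.
8. O. Bournez, F. Garnier. Proving positive almost-sure termination. *RTA*, 2005.
9. M. Braverman, A. Grigo, C. Rojas. Noise vs computational intractability in dynamics. *ITCS*, 2012.
10. U. Dal Lago, G. Fiorillo, P. Pistone. On higher-order probabilistic verification via the weighted relational model of linear logic. arXiv:2604.27986, 2026.
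11. H. Duminil-Copin, V. Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. *Commun. Math. Phys.* 343, 2016.
12. J. Esparza, A. Kučera, R. Mayr. Model checking probabilistic pushdown automata. *LMCS* 2(1), 2006.
13. K. Etessami, M. Yannakakis. Recursive Markov decision processes and recursive stochastic games. *J. ACM* 62(2), 2015.
14. J. Giesl, R. Thiemann, P. Schneider-Kamp. Proving and disproving termination of higher-order functions. *FroCoS*, 2005.
15. B. L. Kaminski, J.-P. Katoen, C. Matheja. On the hardness of analyzing probabilistic programs. *Acta Inf.* 56, 2019.
16. J.-C. Kassing, J. Giesl. From innermost to full probabilistic term rewriting: Almost-sure termination, complexity, and modularity. *LMCS* 21(4), 2025.
17. J.-C. Kassing, H. Nagel, A. Schlecht, J. Giesl. Disproving (positive) almost-sure termination of probabilistic term rewriting via random walks. arXiv:2602.16522, 2026.
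18. A. Kfoury. String rewriting systems: Brief introduction and sample of open problems. arXiv:2608.19397, 2026.
19. R. Majumdar, V. R. Sathiyanarayana. Positive almost-sure termination: Complexity and proof rules. *POPL*, 2024.
20. V. A. Malyshev. Random grammars. *Russian Math. Surveys* 53(2), 1998.
21. Yu. Matiyasevich, G. Sénizergues. Decision problems for semi-Thue systems with a few rules. *Theor. Comput. Sci.* 330, 2005.
22. The RTA List of Open Problems, Problems 21 (M. Dauchet) and 95 (H. Zantema).

## A Appendix

Here we prove all results. Thm. 4 is proved after Thm. 14, on which it depends.

### Lemma 5 (Termination Values)

*Proof.* (a) The equation follows by splitting a strategy into its first step and the rest. The values $q_\lambda$ increase with $\lambda$, and there are finitely many steps from each word. So $q^*=\sup_{\lambda<1}q_\lambda\le q_1$ satisfies the equation for $\lambda=1$. If we always take a minimizing step for $q^*$, then $q^*(W_n)$ is a martingale in $[0,1]$ that equals 1 after termination. Hence $q_1(w)\le\mathbb P(T<\infty)\le q^*(w)$, and equality holds throughout.

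By (a), it suffices to prove (b) and (c) for $\lambda<1$.

(b) Rewrite $u$ to normal form and then $v$, using independent, nearly optimal strategies. Further steps only decrease $\lambda^T$. This gives $q(uv)\le q(u)q(v)$, and so $q(u\#v)\le q(u)q(v)$.

Let $\delta=\sup_{u,v}(q(u)q(v)-q(u\#v))$. The difference is 0 if $u\#v$ is a normal form. Otherwise a minimizing step takes place in $u$, say, and
$$q(u\#v)=\lambda\sum_ip_iq(u_i\#v)\ge\lambda\sum_ip_i\,(q(u_i)q(v)-\delta)\ge q(u)q(v)-\lambda\delta.$$
Thus $\delta\le\lambda\delta$, i.e., $\delta=0$.

(c) Let $\delta=\sup_{u,v}\max\{0,\ \lambda\eta\,q(u)q(v)-q(uv)\}$. If a minimizing step from $uv$ takes place within $u$ or within $v$, then the difference is at most $\lambda\delta$ as before. Otherwise its failure yields $u'\#v'$ for a prefix $u'$ of $u$ and a suffix $v'$ of $v$. Then $q(uv)\ge\lambda\eta\,q(u'\#v')\ge\lambda\eta\,q(u)q(v)$ by (b). So $\delta=0$ again.

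The last bound follows from (a) by induction on the number of letters other than $\#$, since every failure decreases this number. ∎

### Lemma 6 (Locality)

*Proof.* We omit the index $\lambda$. Let
$$I=\sup_{u,v}\Bigl(1-\frac{q(uv)}{q(u)q(v)}\Bigr)\in[0,1].$$
We have to show $I\le CS$. For a tuple $x=(u,z,v,i,j)$ with words $u,z,v$ and $0\le i,j\le D$, define
$$B_{ij}(z)=\sum_{|f|\le ik,\ |g|\le jk}s(fzg).$$
The left side of $x$ is *closed* if $u=\varepsilon$ or $z$ begins with $\#$, and *open* otherwise. Put $c(x)=0$ if it is closed and $c(x)=(1-\eta)^iI$ if it is open. Define $c'(x)$ symmetrically for the right side, using $v$, the last letter of $z$, and $j$. Let
$$\Phi(x)=q(u)\,q(v)\,\bigl(1-B_{ij}(z)-c(x)-c'(x)\bigr),\qquad \delta=\sup_x\max\{0,\ \Phi(x)-q(uzv)\}\le1.$$
We prove $\delta\le\lambda\delta$.

Suppose first that the left side is open and $i=0$. Let $x'=(\varepsilon,z,v,0,j)$. Then $\Phi(x)=q(u)(\Phi(x')-Iq(v))$, and
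$$q(uzv)\ge(1-I)\,q(u)\,q(zv)\ge q(u)\,(q(zv)-Iq(v)).$$
Hence $\Phi(x)-q(uzv)\le q(u)(\Phi(x')-q(zv))$, and it suffices to consider $x'$. The right side is symmetric. So we may assume that every open side has a positive index. We may also assume that $\Phi(x)>0$ and that $uzv$ is not a normal form.

Take a minimizing step $uzv\to\{p_h:w_h\}_h$. We construct tuples $x_h$ whose three words concatenate to $w_h$ and which satisfy
$$\Phi(x)\le\lambda\sum_hp_h\Phi(x_h).\tag{1}$$
This implies $\Phi(x)\le\lambda\sum_hp_h(q(w_h)+\delta)=q(uzv)+\lambda\delta$, as required.

*Case 1: the redex lies within $u$ (or, symmetrically, within $v$).* Replace $u$ by the results $u_h$ of the step. Since $u\neq\varepsilon$, we have $c(x_h)\le c(x)$. Now (1) follows from $q(u)\le\lambda\sum_hp_hq(u_h)$.

*Case 2: otherwise.* Write $u=u'f$ and $v=gv'$, where $f$ and $g$ are the possibly empty parts of the redex in $u$ and $v$. The step rewrites $fzg$ to words $z_h$. Let $i'=i-1$ if $f\neq\varepsilon$ and $i'=i$ otherwise, and define $j'$ likewise. Put $x_h=(u',z_h,v',i',j')$.

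If $f=\varepsilon$, then a closed left side stays closed. If $f\ne\varepsilon$, then the left side of $x$ is open, so $i>0$. In this case the redex is a prefix of $fzg$, so a failure closes the left side. In both cases $\sum_hp_hc(x_h)\le c(x)$, and the same holds for $c'$.

By Lemma 5(a), all words $f',g'$ satisfy
$$s(f'fzgg')\ge1-\lambda+\lambda\sum_hp_hs(f'z_hg').$$
For $|f'|\le i'k$ and $|g'|\le j'k$, the left-hand sides are distinct summands of $B_{ij}(z)$. Summing over them gives $1-B_{ij}(z)\le\lambda\sum_hp_h(1-B_{i'j'}(z_h))$. Together with $q(u)q(v)\le q(u')q(v')$, this proves (1).

Thus $\delta=0$. For $z=\varepsilon$ and $i=j=D$, we obtain $I\le B_{DD}(\varepsilon)+2(1-\eta)^DI\le B_{DD}(\varepsilon)+I/2$. Hence $I\le2B_{DD}(\varepsilon)\le CS$. The bound on $s$ follows from $q(uv)\ge q(u)q(v)-CS$. ∎

### Lemma 7 (Short Live Factors)

*Proof.* By Lemma 5, a word is live iff it has a live $\#$-free factor. Moreover, if some result of a step is live, then so is the rewritten word. Call a word *quiet* if all its live factors are longer than $L$. We show that almost no run is infinite and stays quiet.

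Letters keep their identity until they are consumed by a step. While the run is quiet, we maintain a finite list of *cores*. A core has a *level* $j\in\{0,\dots,D\}$ and consists of at least $jk+1$ letters of the current word. The invariant is:

> Every occurrence of a live $\#$-free factor contains all letters of some core.

Initially, each letter is a core of level 0. Whenever a core has level 0, we *renew* it. We pick one of its letters $x$ and replace the core by at most two cores of level $D$. One consists of $x$ and the $Dk$ letters before it, and the other of $x$ and the $Dk$ letters after it, if these letters exist. This preserves the invariant, because live factors have at least $2Dk+1$ letters. So all levels are positive before each step.

A step *hits* the cores that meet its redex. If it fails, we delete these cores. Otherwise, we remove the letters of the redex from them and lower their levels by 1.

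To check the invariant, let $u\ell v$ be rewritten to $urv$, and let $f$ be a live $\#$-free factor of $urv$. If $f$ lies within $u$ or within $v$, then it contains a core that was not hit. This is always the case if $r=\#$. Otherwise $f$ is a factor of $u_1rv_1$, where $u_1$ and $v_1$ are the parts of $f$ in $u$ and $v$. Then $u_1\ell v_1$ is live and $\#$-free, so it contained a core. The remaining letters of that core lie in $f$.

Give a core of level $j$ the weight $\omega_j=(1+2(1-\eta)^j)/\eta$. Then
$$\omega_j=1+(1-\eta)\,\omega_{j-1}\qquad\text{and}\qquad 2\omega_D\le\omega_0 .$$
So renewals do not increase the total weight, and every step that hits a core decreases it by at least 1 in expectation. We set the weight to 0 when the run ceases to be quiet. Hence, almost surely only finitely many steps hit a core.

Finally, fix a quiet history of length $n$, and replace all core letters of $W_n$ by $\#$. By the invariant, the resulting word is not live. A continuation that never hits a core is a run from this word, so the infinite ones have probability 0. There are only countably many histories, which completes the proof. ∎

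### Theorem 8 (Completeness of Witnesses)

*Proof.* One direction is Thm. 1. For the other, write $q=q_1$, and call a strategy *optimal* if it always takes a minimizing step. We start with two observations.

**(O1)** *Under an optimal strategy, $q(W_n)\to0$ almost surely on the event $T=\infty$.* The bounded martingale $q(W_n)$ has a limit with mean $q(W_0)=\mathbb P(T<\infty)$. This limit is 1 on $T<\infty$, so it vanishes almost surely elsewhere.

**(O2)** *Every word $w$ has $m$ disjoint factors of $q$-value at most $\frac12$, for some $m$ with $q(w)\ge(\eta^3/2)^{m+1}$.* Repeatedly split off a shortest prefix of value at most $\frac12$. This gives $w=w_1\cdots w_mw'$ with $q(w')>\frac12$. Without its last letter, $w_i$ has a value above $\frac12$. So Lemma 5(c) yields first $q(w_i)\ge\eta^2/2$ and then the claim.

Assume that the system is not AST. By Lemma 7, the finite set $\mathcal S$ of live words in $(\Sigma\setminus\{\#\})^{\le L}$ is non-empty. Write $w\rightsquigarrow w'$ if $w'$ is a factor of a word reachable from $w$ in zero or more steps. This relation is reflexive and transitive. Call $t\in\mathcal S$ *terminal* if every $t'\in\mathcal S$ with $t\rightsquigarrow t'$ satisfies $t'\rightsquigarrow t$. Every word of $\mathcal S$ leads to a terminal word via $\rightsquigarrow$. We show that each terminal word $t$ is the root of a witness.

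Let $N(w)\in[0,\infty]$ be the supremum of the $t$-values of all finite RSTs with root $w$. Appending trees to leaves, and rewriting two factors one after the other, shows that
$$N(w)\ge\sum_{v\in\operatorname{Leaf}(\mathfrak T)}p_vN(t_v)\qquad\text{and}\qquad N(w'w'')\ge N(w')+N(w'')\tag{2}$$
for every finite RST $\mathfrak T$ with root $w$ and all words $w',w''$.

As $t$ is terminal, there is a $\gamma>0$ with $N(t')\ge\gamma$ for all $t'\in\mathcal S$ with $t\rightsquigarrow t'$. Now let $t\rightsquigarrow w$. Follow an optimal strategy from $w$, and stop as soon as a factor in $\mathcal S$ appears. By Lemma 7, this happens with probability at least $1-q(w)$. Applying (2) to the finite truncations of this tree gives $N(w)\ge\gamma\,(1-q(w))$. Applying this bound to the factors in (O2) gives $N(w)\ge m\gamma/2$.

Finally, follow an optimal strategy from $t$. With positive probability $T=\infty$, and then $N(W_n)\to\infty$ by (O1) and (O2). By (2) and Fatou's lemma, $N(t)\ge\liminf_n\mathbb E(N(W_n))=\infty$. So some finite RST with root $t$ has a $t$-value above 1. ∎

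### Corollary 9 (Power of Witnesses)

*Proof.* Let $\mathcal P$ have a witness of height $h$ and value $m>1$. Perform the same steps in $\mathcal P_\eta$, stopping after any of the added failures. The resulting tree has value at least $(1-\eta)^hm$, which exceeds 1 for small $\eta$.

Conversely, let $\mathcal P_\eta$ not be AST. By Thm. 8, it has a witness with a $\#$-free root $t$. Define $N$ as above, but with the RSTs of $\mathcal P$. The inequalities (2) did not use fallibility.

Since $\operatorname{maxNO}(t,u\#v)=\operatorname{maxNO}(t,u)+\operatorname{maxNO}(t,v)$, induction on the height of RSTs gives $N(u\#v)\le N(u)+N(v)$. So $N(u\#v)\le N(u\ell v)$ by (2). Therefore $N$ does not increase in expectation under $\mathcal P_\eta$-steps either. As $N\ge\operatorname{maxNO}(t,\cdot)$, the witness for $\mathcal P_\eta$ shows $N(t)>1$. ∎

### Theorem 10 (Computing Termination Probabilities)

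*Proof.* We enumerate lower and upper bounds that converge to $q_1(w)$. For rational $\lambda<1$, unfolding Lemma 5(a) $n$ times determines $q_\lambda(w)$ up to an error of $\lambda^n$. This yields the lower bounds.

Given a witness with root $t$, let $F(x)=\sum_vp_vx^{\operatorname{maxNO}(t,t_v)}$. Since $F(1)=1$ and $F'(1)>1$, we can find a rational $\xi\in(0,1)$ with $F(\xi)<\xi$. By convexity, $F(x)<x$ on $[\xi,1)$. Lemma 5 gives $q_1(t)\le F(q_1(t))$, and Thm. 1 gives $q_1(t)<1$. Hence $q_1(t)<\xi$.

Now enumerate all finite sets of witnesses and all finite RSTs with root $w$. Let $\mathcal W$ be the set of roots of the witnesses, and let $\xi$ be a common bound for them. By Lemma 5,
$$q_1(w)\le\sum_vp_v\,\xi^{\,\max_{t\in\mathcal W}\operatorname{maxNO}(t,t_v)}.\tag{3}$$
We also include the trivial bound 1, which is exact if the system is AST.

Otherwise, let $\mathcal W$ be the set of terminal words from the proof of Thm. 8. By Lemma 7 and finiteness of $\mathcal S$, there is a $\gamma>0$ such that every word of $q_1$-value at most $\frac12$ has a finite RST that produces a factor in $\mathcal W$ with probability at least $\gamma$. If a word has $m$ disjoint factors of this kind, we rewrite them independently. For that word, (3) then gives a bound of at most $(1-\gamma+\gamma\,\xi^{1/|\mathcal W|})^m$.

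Follow an optimal strategy from $w$ for $n$ steps and append these trees. By (O1) and (O2), $m\to\infty$ almost surely on $T=\infty$. By dominated convergence, the bounds (3) tend to $\mathbb P(T<\infty)=q_1(w)$. ∎

### Theorem 13 (Completeness of Ranking Tables)

*Proof.* Clearly (iii) implies (i).

*(i) implies (ii).* Let $V(w)$ be the supremum of $\mathbb E(T)$ over all strategies starting in $w$. We show $V(w)<\infty$, using the idea behind the comparison of PAST and strong AST in [16].

Assume $V(w)=\infty$. By König's lemma, there is an infinite rewrite sequence from $w$. A strategy that follows it has unbounded $T$, and it terminates almost surely. So $\pi_n=\mathbb P(T=n)>0$ for infinitely many $n$. Start in $w\#w$ and apply this strategy to the first copy of $w$. If it ends after $n$ steps, apply a strategy with $\mathbb E(T)\ge1/\pi_n$ to the second copy. The total expected length is infinite, contradicting PAST.

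We have $V(w)\ge1+\sum_ip_iV(w_i)$ for every step, and $V(uv)\ge V(u)+V(v)$. So the restriction of $V$ to $\Sigma^{\le M}$ satisfies (T1), and it satisfies (T2) if $M$ is large enough.

*(ii) implies (iii).* Fix $\lambda<1$ and write $s=s_\lambda$ and $S=S_\lambda$. Put $J=CS$ and $a=1-\lambda+2kJ/M$. For $|w|\le M+k$, let
$$\varphi(w)=a\,g(w)+\frac{2J}M\max\{0,\ |w|-M/2\}.$$
If $|w|>M$, then both halves of $w$ have lengths in $[M/2,M]$, and so
$$\varphi(w)=\varphi(w')+\varphi(w'')+J.\tag{4}$$
A step adds at most $k$ letters. So by (T1), every step from a word with $|w|\le M$ satisfies
$$\sum_ip_i\varphi(w_i)\le\varphi(w)-(1-\lambda).\tag{5}$$

Let $\rho\ge1$ be minimal with $s\le\rho\varphi$ on $\Sigma^{\le M}$. It exists because $s$ vanishes on normal forms and $\varphi\ge a>0$ on the other words. By (4) and Lemma 6, we have $s\le\rho\varphi$ on $\Sigma^{\le M+k}$ as well. For a reducible word with $|w|\le M$, a minimizing step and (5) give
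$$s(w)=1-\lambda+\lambda\sum_ip_is(w_i)\le\rho\varphi(w)-(\rho-1)(1-\lambda).$$
If $\rho>1$, this contradicts minimality. Hence $s\le\varphi$.

Let $G=M/(4kC)$. As $L\le M/2$, condition (T2) yields $S\le aG=G(1-\lambda)+S/2$, i.e., $S\le2G(1-\lambda)$. By Lemma 6, every word satisfies $s(w)\le(1+C)S\,|w|$. So for every strategy starting in $w$,
$$\mathbb E\Bigl(\sum_{n<T}\lambda^n\Bigr)\le\frac{s(w)}{1-\lambda}\le2G(1+C)\,|w|.$$
Letting $\lambda\uparrow1$ gives $\mathbb E(T)\le2G(1+C)\,|w|$. ∎

### Theorem 14 (Sharpness)

*Proof.* Since $\mathcal P$ is AST, Lemma 5(a) shows $S_\lambda\to0$ as $\lambda\uparrow1$. Fix $\lambda<1$ with $CS_\lambda<1$ and $(1-CS_\lambda)^2(1-S_\lambda)\ge e^{-\theta}$. The function $H=-\ln q_\lambda$ is finite and non-negative. For a $\mathcal P$-step $u\ell v\to\{p_i:ur_iv\}_i$, put
$$y=H(u\ell v)-H(u)-H(v),\qquad y_i=H(ur_iv)-H(u)-H(v).$$
Lemma 5(b) gives $y_i\ge0$. As $|r_i|\le L$, two applications of Lemma 6 give $y_i\le\theta$. On $[0,\theta]$ we have $e^{-x}\le1-(1-\theta)x$. So by Lemma 5(a),
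$$e^{-y}\le\lambda\sum_ip_ie^{-y_i}\le\lambda\Bigl(1-(1-\theta)\sum_ip_iy_i\Bigr)\le\lambda\exp\Bigl(-(1-\theta)\sum_ip_iy_i\Bigr).$$
Taking logarithms and using $H(u\#v)=H(u)+H(v)$, we obtain
$$H(u\ell v)\ge\ln(1/\lambda)+\theta\,H(u\#v)+(1-\theta)\sum_ip_iH(ur_iv).$$
Thus every $\mathcal P_\theta$-step decreases $H$ by at least $\ln(1/\lambda)$ in expectation. Hence $\mathbb E(T)\le H(W_0)/\ln(1/\lambda)$. The same bound holds if equal outcomes of $\mathcal P_\theta$ are merged. ∎

### Theorem 4 (Threshold Theorem) and Corollary 15

*Proof.* Fix the left-hand sides and a finite list of possible outcomes. For a fallible system, both "not AST" and "PAST" persist under small changes of the probabilities.

- In the first case, there is a witness by Thm. 8, and its value depends continuously on the probabilities.
- In the second case, let the system be $\eta$-fallible, and use the constants $L$ and $C$ for $\eta/2$. For large $M$, the restriction of $2V$ satisfies (T2), and it satisfies (T1) with 2 in place of 1. So it remains a ranking table after a small change.

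Let $U$ be the set of $\eta\in(0,1]$ where $\mathcal P_\eta$ is not AST, and let $Z$ be the set where it is PAST. These sets are disjoint and open in $(0,1]$, and $1\in Z$. Up to merging outcomes, $(\mathcal P_\eta)_\theta=\mathcal P_{\eta+\theta-\eta\theta}$. So by Thm. 14, $\eta\notin U$ implies $(\eta,1]\subseteq Z$.

Hence $U=(0,\eta_c)$ for some $\eta_c\in[0,1)$, and $(\eta_c,1]\subseteq Z$. If $\eta_c>0$, then $\eta_c\notin Z$, because $Z$ is open and disjoint from $U$. Items 1–3 now follow from Thm. 8 and 13.

For Cor. 15, enumerate finite RSTs and, in parallel, solve the linear programs of Def. 12 for increasing $M$. By Thm. 8 and 13, this halts iff the system is not critical.

To approximate $\eta_c$, take an interval containing it. Run this algorithm in parallel at the two rational points that cut the interval into thirds. At least one of the two runs halts, and its answer shrinks the interval by at least a third.

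Finally, the critical probability vectors form a closed subset of the parameter space. Consider a ray starting at the point where all rules fail with probability 1. By Thm. 14, it contains at most one critical vector. Integration in polar coordinates shows that the critical set is null. ∎

### Theorem 16 (Undecidability for One Rule)

*Proof.* The upper bounds follow from Thm. 8 and 13. For hardness, we reduce from the halting problem.

**Step 1: Machines.** A *swap machine* has states $Q$, stack symbols $\Gamma$, and a total function $\delta:Q\times\Gamma\to Q\times\Gamma^*$. If $\delta(\mathsf q,A)=(\mathsf q',Z)$, it moves from $(\mathsf q,AX,Y)$ to $(\mathsf q',ZY,X)$. There is a state $\mathsf{halt}$ with $\delta(\mathsf{halt},A)=(\mathsf{halt},A)$.

A step of an ordinary deterministic two-stack machine replaces the top symbols $A,A'$ by words $Z,Z'$. With a dummy symbol $\diamond$, it is simulated by four moves that change the stacks as follows:
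$$(AX,A'Y),\quad(A'Y,X),\quad(\diamond ZX,Y),\quad(\diamond Z'Y,ZX),\quad(ZX,Z'Y).$$
So it is $\Sigma^0_1$-hard to decide whether the run from a given configuration reaches $\mathsf{halt}$. By adding an extra bottom symbol, we may assume that both stacks are non-empty in all configurations of this infinite run. Let $\mathsf q_0,\mathsf q_1,\dots$ be its states.

Pad $Q$ and $\Gamma$ to the size $2^{h-1}$, where $h\ge2$. Give every state and every symbol two bitwise complementary *codes* in $\{0,1\}^h$, so that each string in $\{0,1\}^h$ codes exactly one state and exactly one symbol. A *random code* of a sequence chooses one of the two codes for each element, independently and uniformly. Each single bit of a random code is uniformly distributed.

**Step 2: Bit stacks.** For a bit string $x$, let $\operatorname{left}(x)$ list its bits in reverse order, writing $\mathsf a$ for 0 and $\mathsf{ab}$ for 1. Let $\operatorname{right}(x)$ list them in their given order, writing $\mathsf c$ for 0 and $\mathsf{bc}$ for 1. Put
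$$[x,y]=\operatorname{left}(x)\;\mathsf{abc}\;\operatorname{right}(y).$$
This word has exactly one redex. For non-empty $x$ and $y$, the word $\operatorname{left}(x)\operatorname{right}(y)$ is a normal form if their first bits agree. Otherwise it equals $[x^-,y^-]$, where $x^-$ is $x$ without its first bit.

**Step 3: The base rule.** For a bit string $\sigma=\sigma_1\cdots\sigma_n$, let $\operatorname{data}(\sigma)=1\sigma_10\cdots1\sigma_n0$, and let $\operatorname{probe}(\sigma)$ be its bitwise complement. Put $\pi(\mathsf q)=\frac12$ for $\mathsf q\ne\mathsf{halt}$. We choose $\pi(\mathsf{halt})\in\{0,1\}$ later.

Define a random bit string $u$ as follows. Choose $\tau\in\{0,1\}^{2h}$ uniformly. Let $\mathsf q$ and $A$ be the state and the symbol coded by its two halves, and let $\delta(\mathsf q,A)=(\mathsf q',Z)$. Then
$$u=111\,\operatorname{probe}(\tau)\,z .$$
Here $z=\varepsilon$ with probability $1-\pi(\mathsf q)$. Otherwise $z=000\operatorname{data}(\sigma')$ for a random code $\sigma'$ of $\mathsf q'Z$.

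Let $\nu$ be the distribution of $u$. Let $K\ge9$ bound the lengths of all words $\operatorname{left}(u)$ and $\operatorname{right}(u)$, and put $p=1/(2K)$. The *base rule* rewrites $\mathsf{abc}$ to

- $\varepsilon$ with probability $p$,
- $\operatorname{left}(u)$ and $\operatorname{right}(u)$, each with probability $p\,\nu(u)$, which *push* $u$ onto the first and the second stack, respectively,
- $\#$ with probability $1-3p$.

The expected length of an outcome is at most $2pK+1=2$. So each step shortens the word by at least 1 in expectation, and the base rule satisfies $\mathbb E(T)\le|W_0|$.

**Step 4: Expected lengths.** Let $V(x,y)$ be the expected number of base steps from $[x,y]$. Then $V(x,y)=V(y,x)\le1/(1-3p)$. Since every $u$ begins with $111$, inspecting the outcomes gives
$$V(1\cdots,\ 1\cdots)=1,\qquad V(01\cdots,\ 11\cdots)=1+2p .$$
Suppose that $x$ begins with $0^i1$, where $i\le2$. Then a push onto $y$ is followed by $d_i$ further steps in expectation, where $d_0=0$, $d_1=1$, and $d_2=1+2p$. If, in addition, $y$ begins with $0^j1$ for some $j\le2$, then
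$$V(x,y)=1+p\,d_i+p\,d_j+p\cdot1_{x_1\ne y_1}\cdot V(x^-,y^-).\tag{6}$$

A configuration $(\mathsf q,AX,Y)$ of the run is *represented* by the words $[000x,y]$ with $x=\operatorname{data}(\sigma)$ and $y=\operatorname{data}(\omega)$, where $\sigma$ is a code of $\mathsf qAX$ and $\omega$ is a code of $Y$. Write $x=\operatorname{data}(\sigma_1\cdots\sigma_{2h})\,x'$. Both $x'$ and $y$ begin with 1, as $X$ and $Y$ are non-empty. Consider the first step from $[000x,y]$.

- A failure or a push onto the first stack gives a normal form.
- The outcome $\varepsilon$ gives $[00x,\ \omega_101\cdots]$. By at most two applications of (6), its expected length depends only on $\omega_1$.
- A push onto the second stack gives $[00x,\ 11\operatorname{probe}(\tau)\,zy]$. Two applications of (6) contribute a constant and lead to $[x,\ \operatorname{probe}(\tau)\,zy]$ with the factor $p^2$.

In the last case, the blocks $1\sigma_i0$ and $0\bar\tau_i1$ are then compared for $i=1,\dots,2h$. The first of these blocks is always followed by a 1. So three applications of (6) contribute a term that depends only on $(\sigma_i,\tau_i)$, and they lead to the next pair of blocks with the factor $p^3\cdot1_{\sigma_i=\tau_i}$.

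The bits $\tau_i$ are independent and uniform. Averaging over $u$ therefore gives
$$V(000x,y)=f_0(\omega_1)+\sum_{i=1}^{2h}f_i(\sigma_i)+\gamma\cdot\mathbb E\bigl(V(x',zy)\ \big|\ \tau=\sigma_1\cdots\sigma_{2h}\bigr),\tag{7}$$
where $\gamma=p^{6h+3}4^{-h}$. The functions $f_i:\{0,1\}\to\mathbb Q_{\ge0}$ are computable and independent of the configuration, and $f_0\ge1$.

If $z=\varepsilon$, then $V(x',zy)=1$. Otherwise $V(x',zy)=V(zy,x')$, and $[zy,x']$ represents the next configuration $(\mathsf q',ZY,X)$. If $\sigma$ and $\omega$ are independent random codes, then so are the codes in this representation.

Let $V_n$ be the average of $V$ over all representations of the $n$-th configuration. Since single bits of random codes are uniform, the $f$-terms in (7) average to a computable rational $\alpha\ge1$ that does not depend on $n$. Thus
$$V_n=\alpha+\gamma\,(1-\pi(\mathsf q_n))+\gamma\,\pi(\mathsf q_n)\,V_{n+1}.$$
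As the $V_n$ are bounded, it follows that
$$V_0=1+(\alpha+\gamma-1)\sum_{n\ge0}\gamma^n\prod_{i<n}\pi(\mathsf q_i).$$
Put $V^*=1+(\alpha+\gamma-1)/(1-\gamma/2)$, which is a computable rational. If the machine never reaches $\mathsf{halt}$, then $V_0=V^*$. If it does, then $V_0>V^*$ for $\pi(\mathsf{halt})=1$, and $V_0<V^*$ for $\pi(\mathsf{halt})=0$.

**Step 5: Branching.** Let $z_1,\dots,z_m$ be all representations of the initial configuration, so $m\ge8$. Put
$$B=\#z_1\#z_2\#\cdots\#z_m\#,\qquad\kappa=\frac1{mV^*}\le\frac18 .$$
The final rule arises from the base rule by moving the probability mass $\kappa$ from the outcome $\#$ to the new outcome $B$. It is fallible, since $1-3p-\kappa>0$.

An inserted copy of $B$ acts on its surroundings like $\#$ and evolves independently of them. Assign each step to the innermost copy of $B$ in which it takes place, or to the start word if there is none. The steps assigned to the start word follow the base rule, reading $B$ as $\#$. So their expected number is at most $|W_0|$, and each of them inserts at most one copy of $B$.

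Within a copy, each $z_i$ has at most one redex at a time, apart from those in later copies, and it stops after inserting a copy. So a strategy only chooses how these independent processes are interleaved. A copy performs $mV_0$ steps in expectation. It has at most $m$ children, has none with positive probability, and has $\kappa mV_0=V_0/V^*$ children on average.

The descendants of a copy thus form a Galton–Watson tree. This tree is almost surely finite iff the mean is at most 1, and it has finite expected size iff the mean is below 1 [4]. Hence the final rule is AST iff $V_0\le V^*$, and it is PAST iff $V_0<V^*$.

For $\pi(\mathsf{halt})=1$, the rule is AST iff the machine never reaches $\mathsf{halt}$. For $\pi(\mathsf{halt})=0$, it is PAST iff the machine reaches $\mathsf{halt}$. ∎
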